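\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{Uniform limits of Poisson brackets\\ and the failure of $L^p$ rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given smooth functions $F,G$ on a compact symplectic manifold, we find all uniform limits of $\{F_k,G_k\}$ when $F_k\to F$ and $G_k\to G$ uniformly. A continuous function is such a limit if and only if, on the connected components of the fibres of $(F,G)$, it has the same means as $\{F,G\}$ and takes every value that $\{F,G\}$ takes. For the zero function this is the rigidity theorem of Cardin and Viterbo.

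We also compute, for finite $p$, the $C^0$ lower semicontinuous envelope of $\|\{F,G\}\|_{L^p}$. It vanishes identically on exact manifolds of dimension at least four. This answers a question of Samvelyan and Zapolsky.
\end{abstract}

\section{Introduction}

The study of the Poisson bracket under uniform convergence began with Cardin and Viterbo. They proved that if $F_k\to F$, $G_k\to G$ and $\{F_k,G_k\}\to0$ uniformly, with $F,G$ of class $C^{1,1}$, then $\{F,G\}=0$ (\cite[Theorem 1.2]{CV}). Zapolsky on surfaces, and then Entov--Polterovich and Buhovsky in every dimension, showed that the uniform norm of the bracket is $C^0$ lower semicontinuous (\cite{Z,EP,B}). Buhovsky also found the order of the modulus of semicontinuity. These results leave two questions unanswered.

The first is what happens when the brackets converge to a non-zero function $h$. An example of Polterovich shows that $h$ need not be $\{F,G\}$ (see \cite[\S1.2]{B}). Equality is known under additional assumptions on the sequence: algebraic ones in \cite{H}, bounds on derivatives in \cite{B}, convexity in \cite{A}. To our knowledge the set of possible limits $h$ has not been described.

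The second is whether the brackets may be measured in $L^p$. Samvelyan and Zapolsky proved that $\|\{F,G\}\|_{L^p}$ is $C^0$ lower semicontinuous on surfaces, and asked about higher dimensions (\cite[Question 1.5]{SZ}). Evidence for flexibility was given in \cite{S}, where the question is left open.

We answer both questions. Throughout, $(M,\omega)$ is a compact connected symplectic manifold of dimension $2n$, possibly with boundary, and $\mu$ is the measure $\omega^n$. We denote by $\cH$ the space of smooth functions vanishing near $\partial M$. Compactly supported functions on $\R^{2n}$ or on a cotangent bundle are covered by taking for $M$ a large compact domain.

\begin{definition}
Let $\Phi=(F,G):M\to\R^2$. A \textbf{leaf} of $\Phi$ is a connected component of a fibre of $\Phi$. A \textbf{tube} over an open set $D\subset\R^2$ is a connected component of $\Phi^{-1}(D)$. A function $h$ is a \textbf{limit bracket} of $(F,G)$ if there are $F_k,G_k\in\cH$ such that, uniformly,
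$$F_k\to F,\qquad G_k\to G,\qquad \{F_k,G_k\}\to h .$$
\end{definition}

\begin{theorem}\label{main}
Let $F,G\in\cH$ and let $h$ be continuous on $M$ and zero on $\partial M$. Then $h$ is a limit bracket of $(F,G)$ if and only if
\begin{enumerate}
\item[(A)] $\int_U h\,d\mu=\int_U\{F,G\}\,d\mu$ for every tube $U$, and
\item[(B)] $\{F,G\}(\Sigma)\subset h(\Sigma)$ for every leaf $\Sigma$.
\end{enumerate}
The two conditions remain necessary if $F$ and $G$ are only of class $C^1$.
\end{theorem}

For $h=0$, condition (B) is the theorem of Cardin and Viterbo. The main new point is that (A) and (B) are sufficient, so that no further rigidity constrains $h$.

A leaf $\Sigma$ over a regular value of $\Phi$ is a closed manifold. It carries the volume form $\mu_\Sigma$ defined by $\omega^n=dF\wedge dG\wedge\mu_\Sigma$. We define the \textbf{leafwise mean} $m$ of the bracket on such a leaf by
\begin{equation}\label{mean}
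m|_\Sigma=\frac1{\mu_\Sigma(\Sigma)}\int_\Sigma\{F,G\}\,\mu_\Sigma=\frac{n}{\mu_\Sigma(\Sigma)}\int_\Sigma\omega^{n-1},
\end{equation}
and we set $m=0$ over the critical values.

\begin{theorem}\label{Lp}
For $F,G\in\cH$ and $1\le p<\infty$,
$$\liminf_{(F',G')\overset{C^0}{\longrightarrow}(F,G)}\|\{F',G'\}\|_{L^p}=\|m\|_{L^p}.$$
The value is attained, for all $p$ at once, by a sequence with $\limsup\|\{F_k,G_k\}\|_{C^0}\le\|\{F,G\}\|_{C^0}$. The same statement holds for compactly supported functions on an open manifold.
\end{theorem}

On a surface $m=\{F,G\}$ almost everywhere, and we recover \cite{SZ}. If $n\ge2$ and the leaves lie in an open set where $\omega$ is exact, then $m=0$ by Stokes' formula. This gives the following.

\begin{corollary}\label{cor}
Let $n\ge2$. If $\omega$ is exact, or if $F,G$ are supported in a Darboux ball, then $(F,G)$ is a uniform limit of pairs whose brackets are uniformly bounded and tend to $0$ in every $L^p$, $p<\infty$. In particular, on every symplectic manifold of dimension at least four and for every finite $p$, the functional $\|\{F,G\}\|_{L^p}$ fails to be $C^0$ lower semicontinuous.
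\end{corollary}

\begin{remarks}
\begin{enumerate}
\item On a closed manifold, the limit brackets of $(0,0)$ are exactly the continuous functions of mean zero.
\item Let $\omega$ be exact and $n\ge2$. Then $m=0$, and $\{F,G\}$ vanishes somewhere on each leaf. Hence $c\{F,G\}$ is a limit bracket of $(F,G)$ for every $c\ge1$. For $|c|<1$ it is one only if $F$ and $G$ commute.
\item In the same situation the invariants $pb_4^p$ of \cite{S} vanish for every finite $p$: apply corollary \ref{cor} to a pair satisfying the defining inequalities strictly. This includes the range $p>2$ left open in \cite[\S1.2.3]{S}.
\item Our proof of sufficiency uses Sard's theorem. We do not know whether (A) and (B) suffice for pairs that are only $C^1$.
\end{enumerate}
\end{remarks}

\subsection{Organization of the paper}

Section 2 collects the tools. Section 3 proves that (A) and (B) are necessary. The argument for (A) extends the two-dimensional one of \cite{Z,SZ}, and the argument for (B) is Buhovsky's \cite{B}, confined to a tube.

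Section 4 contains the main construction. We perturb $F$ so that most of its orbits jump rapidly around the leaves, and then average $G$ along the new flow. The bracket becomes close to $m$ on most of $M$, and nowhere leaves its original range by more than a small error. Theorem \ref{Lp} follows.

Section 5 completes the proof of theorem \ref{main}. We give the bracket the distribution of $h$, rearrange it by a symplectomorphism, and remove the remaining error by a second averaging. Two technical proofs are deferred to the appendices.

\section{Preliminary material}

Our conventions are $\omega(X_F,\cdot)=-dF$ and $\{F,G\}=dG(X_F)$, so that
\begin{equation}\label{flux}
\{F,G\}\,\omega^n=n\,dF\wedge dG\wedge\omega^{n-1}.
\end{equation}
The brackets of pairs $\Phi,\Phi',\Phi_k$ are written $b,b',b_k$. We write $\|\cdot\|$ for the uniform norm, and use the maximum norm on $\R^2$.

\subsection{Tubes and leafwise means}

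Let $U_\eps(x)$ be the tube through $x$ over the open ball of radius $\eps$ around $\Phi(x)$. A decreasing intersection of compact connected sets is connected. Consequently, if compact sets $D_j$ decrease to $D_\infty\ni\Phi(x)$, the components of $\Phi^{-1}(D_j)$ through $x$ decrease to the component of $\Phi^{-1}(D_\infty)$ through $x$. In particular $U_\eps(x)$ shrinks to the leaf through $x$.

Let $\cR$ be the $\sigma$-algebra generated by the tubes, and let $E[\,\cdot\,|\cR]$ denote conditional expectation with respect to $\mu$.

\begin{lemma}\label{cond}
For $\Phi\in\cH^2$ we have $m=E[b|\cR]$, and (A) is equivalent to $E[h|\cR]=m$. The map $\Phi\mapsto m$ is continuous from $C^1$ to $L^1$.
\end{lemma}

\begin{proof}
Let $O$ be the preimage of the open set of regular values. Since $\Phi$ is a submersion where $b\ne0$, Sard's theorem gives $b=0$ almost everywhere outside $O$. A tube over a disc of regular values is a trivial fibration whose fibres are leaves. So $m$ is continuous on $O$ and $\cR$-measurable, and by Fubini's theorem $\int_Um=\int_Ub$ for every tube. A finite intersection of tubes is a countable disjoint union of tubes, and $M$ is a tube. Hence functions with the same integrals on tubes have the same conditional expectation. This proves the first two claims.

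Let $\Phi_k\to\Phi$ in $C^1$, with leafwise means $m_k$. Compact regular fibres are stable, so $m_k\to m$ boundedly at each point of $O$. If $K$ is a compact set of regular values, then $\Phi_k^{-1}(K)\subset O$ for large $k$, and
$$\int_{M\setminus O}|m_k|\le\int_{M\setminus\Phi_k^{-1}(K)}|b_k|\le\int_{M\setminus\Phi^{-1}(\operatorname{int}K)}|b|+o(1).$$
The last integral is small when $K$ is large.
\end{proof}

\subsection{Averaging along a flow}

Let $\phi^t$ be the flow of $F\in\cH$, and set $A_Tu=\frac1T\int_0^Tu\circ\phi^t\,dt$. Such averages are used to reduce Poisson brackets in \cite{BEP,P}. We have
\begin{equation}\label{av1}
\{F,A_TG\}=\frac{G\circ\phi^T-G}{T}.
\end{equation}
For $u\in\cH$, the function $f=\frac1T\int_0^T(T-t)\,u\circ\phi^t\,dt$ lies in $\cH$, and integration by parts gives
\begin{equation}\label{av2}
\{F,f\}=A_Tu-u,\qquad\|f\|\le T\|u\|.
\end{equation}

We call a compact set \textbf{negligible for $F$} if every orbit of $\phi^t$ spends a set of times of measure zero in it. This is a version of the sets of zero orbit capacity of topological dynamics (see \cite{L}). A finite union of negligible sets is negligible.

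\begin{lemma}\label{negl}
\begin{enumerate}
\item If $Z$ is negligible and $T,\eps>0$, then $Z$ has an open neighbourhood $Z'$ with $A_T1_{Z'}\le\eps$ everywhere.
\item Consider countably many compact subsets of smooth hypersurfaces, all contained in one compact subset of $\operatorname{int}M$. They all become negligible after an arbitrarily $C^\infty$-small perturbation of $F$ in $\cH$.
\end{enumerate}
\end{lemma}

The proof is in appendix \ref{appB}.

\subsection{Permuting cubes}

A \textbf{cube} of side $s$ in a symplectic manifold $P^{2d}$, $d\ge1$, is the image of $[0,s]^{2d}$ under a symplectic embedding defined on a neighbourhood of it. Its \textbf{subcubes} of generation $j$ are obtained by cutting each side into $2^j$ equal parts. For $\lambda<1$, $\lambda q$ denotes the cube concentric with $q$ and $\lambda$ times as large. The next lemma is a form of Katok's Basic Lemma \cite{K} in which the exceptional set is explicit.

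\begin{lemma}\label{katok}
Let $P$ be connected and without boundary, and let $Q_1,\dots,Q_N\subset P$ be disjoint cubes of the same side.
\begin{enumerate}
\item Let $j$ be large enough. For every permutation $\pi$ of the set of all their subcubes of generation $j$, and every $\lambda<1$, there is a compactly supported Hamiltonian diffeomorphism $\psi$ with $\psi(\lambda q)=\lambda\pi(q)$ for all $q$.
\item For every $\zeta>0$ there is $H\in C_c^\infty(P)$ with $\|H\|\le\zeta$ whose time one map $\kappa$ satisfies $\vol\big(Q_i\setminus\kappa^{-1}(Q_{i+1})\big)\le\zeta$ for all $i$ modulo $N$.
\end{enumerate}
\end{lemma}

The proof is in appendix \ref{appA}.

\section{The two obstructions}

In this section $\Phi$ is of class $C^1$ and vanishes near $\partial M$, the pairs $\Phi_k\in\cH^2$ converge uniformly to $\Phi$, and $U$ is a tube of $\Phi$ over $D$. The proofs also apply to a relatively compact tube in an open manifold.

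\begin{proposition}\label{degree}
For $\chi\in C_c^\infty(D)$ and $k$ large, $\int_U\chi(\Phi_k)\,b_k\,d\mu=\int_U\chi(\Phi)\,b\,d\mu$.
\end{proposition}

\begin{proof}
Let $\beta=\chi(u,v)\,du\wedge dv$, and let $\Psi_0,\Psi_1\in\cH^2$ be uniformly close to $\Phi$. The frontier of $U$ is sent by $\Phi$ outside $D$. Hence, near that frontier, the linear homotopy from $\Psi_0$ to $\Psi_1$ avoids the support of $\chi$. The homotopy formula gives $\Psi_1^*\beta-\Psi_0^*\beta=d\gamma$, where $\gamma$ vanishes near the frontier of $U$ and near $\partial M$. By Stokes' formula, $\int_U\Psi_0^*\beta\wedge\omega^{n-1}=\int_U\Psi_1^*\beta\wedge\omega^{n-1}$. Take $\Psi_1=\Phi_k$, let $\Psi_0$ tend to $\Phi$ in $C^1$, and use \eqref{flux}.
\end{proof}

We now use the positivity of displacement energy, due to Lalonde and McDuff \cite{LM}. It states that for every non-empty open set $V$ in a symplectic manifold there is $e(V)>0$ with the following property. If the time $T$ map of a compactly supported Hamiltonian $H_t$ sends $V$ off itself, then $\int_0^T(\max H_t-\min H_t)\,dt\ge e(V)$.

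\begin{proposition}\label{range}
If the $b_k$ are uniformly bounded on $U$, then for every $x\in U$
$$\limsup_k\ \inf_Ub_k\le b(x)\le\liminf_k\ \sup_Ub_k .$$
\end{proposition}

\begin{proof}
Changing the sign of $G$, it is enough to prove the second inequality. Suppose that $\sup_Ub_k\le b(x)-3\delta$ along a subsequence, with $\delta>0$. Then $x\notin\partial M$. Let $\Phi'_k\in\cH^2$ converge to $\Phi$ in $C^1$. Choose $\chi\in C_c^\infty(D)$ with $\chi(0,0)=0$ and $\chi(u,v)=u$ on a small disc $D'$ around $\Phi(x)$. For large $k$ the functions $H_k=1_U\chi(\Phi_k)$ and $H_k'=1_U\chi(\Phi_k')$ belong to $\cH$, and $\|H_k-H'_k\|\to0$. Let $\phi_k^t$ and $\phi_k'^{\,t}$ be their flows.

On $U\cap\Phi_k^{-1}(D')$ the flow $\phi_k^t$ preserves $F_k$ and changes $G_k$ at the bounded rate $b_k$. The vector fields of the $H_k'$ are uniformly bounded. So there are $T>0$ and a ball $V$ around $x$ such that, for all large $k$ and $0\le t\le T$:
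\begin{itemize}
\item $\phi_k^t(V)$ stays in $U\cap\Phi_k^{-1}(D')$;
\item $\phi_k'^{\,t}(V)$ stays in a neighbourhood of $x$ where $H_k'=F_k'$ and $b_k'\ge b(x)-\delta$.
\end{itemize}
Shrink $V$ so that $G$ oscillates by less than $\delta T$ on it. For $y,y'\in V$ we get
$$G(\phi_k'^{\,T}y')-G(\phi_k^Ty)\ge2\delta T-\delta T-o(1)>0 .$$
Thus $(\phi_k'^{\,T})^{-1}\phi_k^T$ displaces $V$. This map is generated by $(H_k-H_k')\circ\phi_k'^{\,t}$, so $e(V)\le2T\|H_k-H'_k\|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of necessity in theorem \ref{main}]
Assume $b_k\to h$ uniformly. Proposition \ref{degree} gives $\int_U\chi(\Phi)h=\int_U\chi(\Phi)b$, and letting $\chi$ increase to $1_D$ gives (A). Proposition \ref{range} gives $\inf_Uh\le b(x)\le\sup_Uh$ for $U=U_\eps(x)$. As $\eps\to0$ we find that $b(x)$ lies in the interval $h(\Sigma)$, where $\Sigma$ is the leaf through $x$. This is (B).
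\end{proof}

\section{Mixing along the leaves and the proof of theorem \ref{Lp}}

\begin{proposition}\label{mix}
For $\Phi\in\cH^2$ and $0<\eps<1$ there is $\Phi'\in\cH^2$ such that
\begin{enumerate}
\item[(i)] $\|\Phi'-\Phi\|\le\eps$;
\item[(ii)] for every $x$, the number $b'(x)$ is within $\eps$ of the interval $b(U_\eps(x))$;
\item[(iii)] $\|b'-m\|_{L^1}\le\eps$.
\end{enumerate}
\end{proposition}

For $n=1$ we may take $\Phi'=\Phi$, so we assume $n\ge2$.

\subsection{Reduction to one energy level}

By lemma \ref{cond}, it is enough to prove the proposition, with a smaller $\eps$, for pairs arbitrarily $C^1$-close to $\Phi$. Where $dF\neq0$, the quantity $dG(X_F)$ is a submersive function of the $1$-jet of $G$. By Thom's transversality theorem we may therefore assume that $0$ is a regular value of $b$ on $\{dF\ne0\}$.

Call $e_0$ \textbf{admissible} if it is a regular value of $F$ and $0$ is a regular value of the restriction of $b$ to $F^{-1}(e_0)$. Almost every $e_0$ is admissible, by Sard's theorem.

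\begin{lemma}\label{level}
Let $e_0$ be admissible and $0<\eps<1$. For every sufficiently small $\eta>0$ there is $\Phi'\in\cH^2$ satisfying (i) and (ii), such that $\Phi'-\Phi$ is supported in $W=\{|F-e_0|<\eta\}$ and
$$\int_W|b'-m|\,d\mu\le\eps\eta .$$
\end{lemma}

The lemma implies the proposition. Indeed, by Vitali's covering theorem, finitely many disjoint intervals $[e_0-\eta,e_0+\eta]$ to which the lemma applies cover $F(M)$ up to an arbitrarily small measure. Perform all the corresponding modifications, whose supports are disjoint. The sets $W$ contribute at most $\eps\sum\eta$ to $\|b'-m\|_{L^1}$, and $\sum\eta$ is bounded in terms of $F$. The rest of $M$ contributes as little as we like, because the image under $F$ of the measure $|b-m|\,\mu$ is absolutely continuous. It remains to rename $\eps$.

\subsection{Proof of lemma \ref{level}}

Put $S=F^{-1}(e_0)$, $e=F-e_0$ and $X=X_F$. Let $\mu_S$ be the measure on $S$ with $d\mu=de\,d\mu_S$. Fix a small $\delta>0$. The letter $c$ denotes constants depending only on $\Phi$ and $e_0$. The remaining choices are made in this order: the columns, $T$, $\sigma$, $\zeta$, $\eta$, and finally the Hamiltonians $H$.

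\medskip\noindent\textbf{Step 1: columns.}
Call $g$ \emph{good} if it is a regular value of the restrictions of $G$ to both $S$ and $S\cap\{b=0\}$. Good values form an open set of full measure. Since $b\ne0$ almost everywhere on $S$, their preimage has full measure in $S$.

Let $\Sigma\subset S$ be a leaf at a good height $G=g$. Then $Z=\Sigma\cap\{b=0\}$ is a regular level of $b|_\Sigma$. The manifold $\Sigma\setminus Z$ is symplectic and transverse to $X$, and $b\,\mu_\Sigma=n\,\omega^{n-1}$ on it.

Choose disjoint cubes $Q_1,\dots,Q_N\subset\Sigma\setminus Z$ of the same side, filling almost all of $\Sigma$, and so small that on each of them the ratio of any two values of $b$ is close to $1$. If $v$ is their common symplectic volume, then $\int_{Q_j}b\,\mu_\Sigma=nv\sgn b$, and $\mu_\Sigma(Q_j)$ is close in ratio to $nv/|b|$. We can thus arrange that
\begin{equation}\label{cycle}
\left|\frac{\sum_j\sgn b(x_j)}{\sum_j1/|b(x_j)|}-m(x)\right|<\delta
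\end{equation}
for all $x_j\in Q_j$ and $x\in\Sigma$.

Let $J$ be a short compact interval around $g$, and let $V$ be the component of $S\cap G^{-1}(J)$ containing $\Sigma$. Moving along the orbits of $X$, the cubes sweep out disjoint \emph{columns} $K_1,\dots,K_N\subset V$ on which $b\neq0$. The holonomy of $X$ is symplectic, so each column meets each leaf of $V$ in a cube of the same side. We may assume that \eqref{cycle} holds for all $x_j\in K_j$ and $x\in V$, and that the columns fill each leaf of $V$ up to a fraction $\delta$. We call such a $V$ a \emph{block}.

These properties pass to subintervals of $J$. By compactness there are therefore finitely many disjoint blocks whose columns fill $S$ up to measure $c\delta$. Fix a compact set $S'$ in the interior of these columns with $\mu_S(S\setminus S')\le c\delta$.

Choose $T>0$ so that $T\|b\|<\eps/2$ and so that, for each block, $G(S'\cap V)$ is at distance more than $2T\|b\|$ from the ends of $J$. Then choose $\sigma>0$ so that, for each block,
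\begin{equation}\label{sigma}
\sigma\sum_j\frac1{\min_{K_j}|b|}\le\delta T .
\end{equation}

\medskip\noindent\textbf{Step 2: connected cross-sections.}
Consider each of the finitely many leaves $\Sigma$ which lie in a block at a height $g\in\sigma\mathbb Z$, and now write $Q_j=K_j\cap\Sigma$.

Through one point of each component of $Z$, draw a short arc in $\Sigma$ which is transverse to $Z$ and not tangent to $X$. This is possible since $\dim\Sigma\ge2$. In each component of $\Sigma\setminus Z$, join by paths the cubes and the ends of arcs lying in that component. The cubes, arcs and paths form a compact connected set $\Gamma\subset\Sigma$, which near $Z$ consists of the arcs alone.

There is a function $\tau$ near $\Gamma$ in $S$ with $\tau=0$ and $X\tau>0$ along $\Gamma$. Indeed, both conditions are preserved by partitions of unity. Near a point of $\Gamma\cap Z$ a solution exists because the arc is not tangent to $X$, and elsewhere we take $\sgn(b)(G-g)$. Near $\Gamma$, the set $\{\tau=0\}$ is a hypersurface $P^0$ of $S$ transverse to $X$. It contains $\Gamma$ and coincides with $\Sigma$ near the cubes.

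After shrinking $P^0$, the Hamiltonian flow box theorem gives coordinates $(e,t,y)$ on a neighbourhood $[-\theta_0,\theta_0]^2\times P^0$ of $\Gamma$ in $M$, in which
$$F=e_0+e,\qquad X=\partial_t,\qquad\omega=de\wedge dt+\omega|_{P^0}.$$

\medskip\noindent\textbf{Step 3: plugs.}
Let $\zeta>0$ be small. In each flow box choose a connected open neighbourhood $P\Subset P^0$ of $\Gamma$ and $0<\ell\le\zeta$ such that, for all small $\eta\le\zeta$, the \emph{plug}
$$\Pi=[-\eta,\eta]\times[0,\ell]\times\overline P$$
lies within distance $\zeta$ of $\Gamma$ and satisfies $|G-g|\le\zeta$. From now on, $o(1)$ denotes quantities which are uniformly as small as we like once $\zeta$, and then $\eta$, are small enough.

Let $\rho\ge0$ be a smooth function supported in $(0,\ell)$ with integral $1$. Choose cut-off functions $\chi(e)$ and $\chi_1(e)$, with values in $[0,1]$, such that
\begin{itemize}
\item $\chi=1$ for $|e|\le(1-2\delta)\eta$, and $\chi$ is supported in $|e|<(1-\delta)\eta$;
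\item $\chi_1=1$ for $|e|\le(1-\delta)\eta$, and $\chi_1$ is supported in $|e|<\eta$.
\end{itemize}
By lemma \ref{katok}(2) there is $H\in C_c^\infty(P)$ with $\|\rho H\|\le\delta\eta$ and $\|\chi'\rho H\|\le\frac12$, whose time one map $\kappa$ sends $Q_j$ into $Q_{j+1}$ except for a volume at most $\zeta$. Set
$$F'=F+\chi(e)\rho(t)H(y)$$
in each plug, and $F'=F$ elsewhere. Let $\phi^s$ be the flow of $F'$. In a plug,
$$\dot t=1+\chi'\rho H\ge\tfrac12,\qquad\dot y=\chi\rho X_H .$$
An orbit entering at $(e,0,y)$ thus leaves through $t=\ell$ after a time at most $2\ell$. It leaves with the same value of $e$, since $F'$ is conserved. If $|e|\le(1-3\delta)\eta$, then $\chi=1$ during the whole passage, and the orbit leaves at $(e,\ell,\kappa(y))$ after time exactly $\ell$.

The set $\{|e|\le(1-\delta)\eta\}$ is invariant and contains the support of $F'-F$. Hence $\chi_1=\chi_1(e)$ is constant along $\phi^s$, and $F'=F$ near every point where $\chi_1\ne1$. With $A_T$ the average along $\phi^s$, set
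$$G'=G+\chi_1\,(A_TG-G).$$
By \eqref{av1},
\begin{equation}\label{newb}
b'=(1-\chi_1)\,b+\chi_1\,\frac{G\circ\phi^T-G}{T}.
\end{equation}

\medskip\noindent\textbf{Step 4: estimates along all orbits.}
There is $\theta>0$, independent of small $\zeta$ and $\eta$, such that an orbit leaving a plug needs time at least $\theta$ to enter a plug. For the same plug this holds because the flow box is embedded. For a different plug it holds because the sets $\Gamma$ are disjoint and compact.

During time $T$ an orbit therefore makes at most $2+T/\theta$ passages through plugs. Each passage lasts at most $2\zeta$ and changes $G$ by at most $2\zeta$. Outside the plugs, $G$ changes at rate $b$. So for $x\in W$ and $s\le T$,
\begin{equation}\label{drift}
G(\phi^sx)-G(x)=\int_{I}b(\phi^rx)\,dr+o(1),\qquad I\subset[0,s],\quad|I|=s-o(1).
\end{equation}
The function $F$ varies by at most $2\eta$ on the orbit, and $T\|b\|<\eps/2$. Hence the orbit stays in $U_\eps(x)$ up to time $T$, and (i) holds. Formulas \eqref{newb} and \eqref{drift} now give (ii).

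\medskip\noindent\textbf{Step 5: estimates along most orbits.}
Call $\{|e|\le(1-3\delta)\eta\}\times\{0\}\times Q_j$ the $j$-th \emph{gate} of a plug. Let $Q_j^-$ be a smaller cube concentric with $Q_j$, with $\vol(Q_j\setminus Q_j^-)\le\zeta$.

The orbit of $X$ through $(0,0,y)$, $y\in Q_j^-$, runs inside $K_j$. Provided that $g+\sigma\sgn b\in J$, it reaches this height at an interior point of the $j$-th cube, after a time $\sigma/|b(x_j)|$ for some $x_j\in K_j$. For small $\zeta$ it meets no plug between leaving the first one and arriving there. Indeed, it is within $\zeta$ of a height in $\sigma\mathbb Z$ only near its two ends, where it lies in the two flow boxes. By compactness, for small $\eta$ the same holds for the orbit through $(e,0,y)$, with the time changed by $o(1)$.

Call a point $(e,0,y)$ of a $j$-th gate \emph{faulty} if $\kappa(y)\notin Q_{j+1}^-$. We have shown that, away from the ends of $J$, the flow $\phi^s$ carries a non-faulty point of a $j$-th gate to the $(j+1)$-th gate of an adjacent plug. This takes time $\sigma/|b(x_{j+1})|+o(1)$ and changes $G$ by $\sigma\sgn b(x_{j+1})+o(1)$, for some $x_{j+1}\in K_{j+1}$.

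In each gate the faulty values of $y$ have volume at most $2\zeta$. The flow preserves $\mu$, and the flux of $\mu$ through a gate is $n\,de\,d\!\vol(y)$. The number of gates does not depend on $\zeta$ or $\eta$. So the points whose orbit meets a faulty point within time $T$ have measure $o(1)\eta$.

Use a fixed collar of $S$ to write points of $W$ as $x=(e,z)$ with $z\in S$. Discard the points just described, the points in plugs, the points with $|e|>(1-3\delta)\eta$, and the points with $z\notin S'$. The discarded set has measure at most $c\delta\eta$.

Let $x$ be a remaining point. Since $z$ lies in a fixed compact subset of the interior of a column, \eqref{sigma} shows that the orbit of $x$ first meets a plug at a gate, within time $3\delta T$. It then visits gates in the cyclic order $j,j+1,\dots$ until time $T$. By \eqref{drift} and the choice of $T$, it never approaches the ends of $J$.

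By \eqref{cycle}, during each full cycle of $N$ steps the mean rate of change of $G$ is within $\delta+o(1)$ of $m(z)$. By \eqref{sigma}, the time not covered by full cycles is at most $c\delta T$, and $G$ changes by at most $c\delta T$ during that time. Since $m$ is continuous near the blocks, \eqref{newb} gives $|b'(x)-m(x)|\le c\delta$.

On the discarded set, $|b'-m|\le2\|b\|+1$ by (ii). Hence $\int_W|b'-m|\le c\delta\eta$, and it suffices to take $\delta\le\eps/c$. \qed

\subsection{Proof of theorem \ref{Lp}}

Proposition \ref{mix} gives $\Phi_k\to\Phi$ with $\|b_k\|\le\|b\|+o(1)$ and $b_k\to m$ in $L^1$, hence in every $L^p$, $p<\infty$. On an open manifold we apply it to a compact domain containing the supports.

Conversely, let $\Phi_k\to\Phi$ uniformly. Let $U_a$ be finitely many disjoint tubes over open squares $D_a$ of regular values, and let $\chi_a\in C_c^\infty(D_a)$. Put $u=\sum1_{U_a}\chi_a(\Phi)$ and $u_k=\sum1_{U_a}\chi_a(\Phi_k)$. For large $k$, proposition \ref{degree} gives $\int u_kb_k=\int ub=\int um$. Since $u_k\to u$ uniformly, H\"older's inequality yields
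$$\int um\,d\mu\le\|u\|_{L^{p'}}\,\liminf\|b_k\|_{L^p},\qquad\tfrac1p+\tfrac1{p'}=1.$$
Up to a null set, the set of regular values is a disjoint union of open squares. On each tube over such a square, $m$ is a continuous function of $\Phi$. So $\sgn(m)|m|^{p-1}$ is an almost everywhere limit of functions $u$ as above, bounded by its supremum. We conclude that $\liminf\|b_k\|_{L^p}\ge\|m\|_{L^p}$. \qed

\section{Proof of theorem \ref{main}}

It remains to prove sufficiency, so assume (A) and (B). Fix $\delta>0$. By Sard's theorem there is a square grid of mesh $\delta$ in $\R^2$ with the following properties: its vertical and horizontal lines lie at non-zero regular values of $F$ and $G$ respectively, and its vertices are regular values of $\Phi$.

The preimage of each closed square is then a compact manifold with corners. So there are only finitely many tubes $\Omega_i$ over the open squares, and the $\overline{\Omega_i}$ are the components of the preimages of the closed squares. Write $h(\overline{\Omega_i})=[\alpha_i,\beta_i]$. Since $\overline{\Omega_i}$ is a union of leaves, (B) gives
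\begin{equation}\label{incl}
b(\overline{\Omega_i})\subset[\alpha_i,\beta_i].
\end{equation}
By the \emph{law} of a function on a set we mean the image under that function of the normalized restriction of $\mu$. The law of $h$ on $\Omega_i$ has support $[\alpha_i,\beta_i]$.

\subsection{Prescribing the distribution of the bracket}

\begin{proposition}\label{law}
There are $\Phi_k\in\cH^2$ converging uniformly to $\Phi$ such that, for every $i$, we have $b_k(\Omega_i)\subset[\alpha_i-o(1),\beta_i+o(1)]$, and the law of $b_k$ on $\Omega_i$ converges weakly to that of $h$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. Up to a null set, $\Omega_i$ is the disjoint union of those sets $E_a=\Omega_i\cap\{a\eps\le m<(a+1)\eps\}$, $a\in\mathbb Z$, which have positive measure. They belong to $\cR$. By (A) and lemma \ref{cond}, $h$ and $m$ have the same mean $m_a$ on $E_a$. In particular $m_a\in[\alpha_i,\beta_i]$, and $|m-m_a|\le\eps$ on $E_a$.

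As $\eps'\to0$, the tubes $U_{\eps'}(x)$, $x\in\Omega_i$, lie in arbitrarily small neighbourhoods of $\overline{\Omega_i}$. So proposition \ref{mix} and \eqref{incl} give a pair $\Phi'$, arbitrarily close to $\Phi$, with $b'(\Omega_i)\subset(\alpha_i-\eps,\beta_i+\eps)$ and $\|b'-m\|_{L^1}$ arbitrarily small. After a $C^1$-small perturbation, $dF'\ne0$ outside a set of arbitrarily small measure.

By regularity of $\mu$ we can then find finitely many disjoint open sets $O\Subset\Omega_i\cap\operatorname{int}M$, each labelled by an index $a$, such that:
\begin{itemize}
\item $|b'-m_a|<2\eps$ on $O$;
\item there is a function $t$ on $O$ with $\{F',t\}=1$;
\item the total measure of the sets labelled $a$ is as close as we like to $\mu(E_a)$.
\end{itemize}

Choose a smooth $1$-periodic function $u_a$ with values in $[\alpha_i,\beta_i]$ and mean $m_a$, whose law on a period is close to the law of $h$ on $E_a$. For instance, extend the quantile function of the latter periodically and mollify it. Let $v_a$ be a periodic primitive of $u_a-m_a$. Let $\chi\in C_c^\infty(O,[0,1])$ be equal to $1$ on most of $O$.

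In the spirit of Polterovich's example, add $\chi\,v_a(rt)/r$ to $G'$ on each $O$, with $r$ large. The bracket on $O$ becomes
$$b'+\chi\,(u_a(rt)-m_a)+O(1/r).$$
This is within $3\eps$ of $(1-\chi)m_a+\chi\,u_a(rt)$, which lies in $[\alpha_i,\beta_i]$. As $r\to\infty$, the law of $u_a(rt)$ on $O$ tends to that of $u_a$. Letting $\eps\to0$ gives the required sequence.
\end{proof}

\begin{lemma}\label{quant}
Let probability measures $\nu_k$ on $\R$ converge weakly to $\nu$. Assume that the support of $\nu$ is $[\alpha,\beta]$, and that the support of $\nu_k$ lies in $[\alpha-o(1),\beta+o(1)]$. Then the quantile functions of the $\nu_k$ converge to that of $\nu$ uniformly on $(0,1)$.
\end{lemma}

\begin{proof}
Since the support of $\nu$ has no gap, its quantile function extends continuously to $[0,1]$, with end values $\alpha$ and $\beta$. Weak convergence gives pointwise convergence on $(0,1)$. Monotonicity makes it uniform on compact subintervals, and the bound on the supports controls the two ends.
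\end{proof}

\subsection{From the distribution to uniform convergence}

Let $\Phi_k$ be given by proposition \ref{law}. We make the following construction for each $k$, with $T=1/k$.

\medskip\noindent\textbf{Step 1: cubes in which all orbits spend most of their time.}
Remove from $M$ a collar of $\partial M$ of measure at most $1/k$, on whose closure $\Phi=\Phi_k=0$ and $|h|\le1/k$. Call the remaining compact manifold $M_k$. For a thin enough collar, the sets $\Omega_i^k=\Omega_i\cap\operatorname{int}M_k$ are connected.

Cover $M_k$ by the interiors of finitely many closed Darboux balls $B_l\subset\operatorname{int}M$. Let $Z_0$ be the union of $\partial M_k$, the spheres $\partial B_l$, and the preimage of the grid lines under $\Phi$. By lemma \ref{negl}(2) we may perturb $F_k$, changing $F_k$ and $b_k$ by at most $1/k$, so that $Z_0$ and all rational coordinate hyperplanes of all the $B_l$ are negligible for $F_k$. Below, $A_T$ is the average along the flow of $F_k$.

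Let $O_{il}$ be the set of points of $\Omega_i^k\setminus Z_0$ for which $B_l$ is the first ball containing them. These open sets partition $M_k\setminus Z_0$. Choose an open neighbourhood $Z'$ of $Z_0$ with $A_T1_{Z'}\le1/k$. The compact set $O_{il}\setminus Z'$ is covered by finitely many cubes of a fine rational lattice of $B_l$, all contained in $O_{il}$. We use the same mesh for all $i$ and $l$.

Shrink these cubes by a common rational factor close to $1$. Their faces are negligible, so by lemma \ref{negl}(1) we obtain disjoint cubes of the same side, each lying in some $\Omega_i^k$, whose union $Y$ satisfies
$$A_T1_{M_k\setminus Y}\le2/k .$$
Integrating this inequality shows that $\mu(M\setminus Y)\to0$.

\medskip\noindent\textbf{Step 2: rearrangement.}
Pass to subcubes of a generation so high that lemma \ref{katok}(1) applies in every $\Omega_i^k$, and that $b_k$ and $h$ oscillate by at most $1/k$ on each subcube. List the subcubes in $\Omega_i^k$ twice: first by increasing values of $b_k$ at their centres, then by increasing values of $h$. Let $\pi$ be the permutation carrying the first list to the second.

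All subcubes have the same volume. So the empirical distributions of both lists of values converge to the law of $h$ on $\Omega_i$, and both satisfy the support condition of lemma \ref{quant}. Their quantile functions are the sorted lists. Hence, uniformly in $q$,
$$|b_k(x)-h(y)|=o(1)\qquad\text{for }x\in q,\ y\in\pi(q).$$

The faces of the subcubes are negligible too. Choose $\lambda<1$ so that the union $Y'$ of the $\lambda q$ satisfies $A_T1_{M_k\setminus Y'}\le3/k$. Lemma \ref{katok}(1) gives a symplectomorphism $\psi_k$, supported in $\bigcup_i\Omega_i^k$ and preserving each $\Omega_i$, with $\psi_k(\lambda q)=\lambda\pi(q)$. In particular $\|\Phi\circ\psi_k^{-1}-\Phi\|\le\delta$.

\medskip\noindent\textbf{Step 3: removing the error.}
Let $h_k\in\cH$ converge uniformly to $h$, and put $u_k=b_k-h_k\circ\psi_k$. The $u_k$ are uniformly bounded. They are $o(1)$ on $Y'$ by step 2, and on $M\setminus M_k$ by the choice of the collar. Therefore $\|A_Tu_k\|\to0$.

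By \eqref{av2} there is $f_k\in\cH$ with $\|f_k\|\le\|u_k\|/k$ and
$$\{F_k,G_k+f_k\}=b_k-u_k+A_Tu_k=h_k\circ\psi_k+A_Tu_k .$$
The bracket of the pair $\Psi_k=(F_k,G_k+f_k)\circ\psi_k^{-1}$ is thus $h_k+(A_Tu_k)\circ\psi_k^{-1}$, which converges uniformly to $h$. Moreover $\limsup\|\Psi_k-\Phi\|\le\delta$. Since $\delta$ is arbitrary, $h$ is a limit bracket of $(F,G)$. \qed

\appendix

\section{Appendix: Proof of lemma \ref{katok}}\label{appA}

(1) For a given generation and a given $\lambda$, the permutations that can be realized form a group. We show that it contains enough transpositions.

Let $q,q'$ be subcubes with a common face. Then $q\cup q'=R\times R'$, where $R$ is a rectangle in one of the symplectic coordinate planes and $R'$ is a cube in the remaining variables. The half-turn of $R$ agrees, on any given compact subset of $\operatorname{int}R$, with the time one map of a Hamiltonian compactly supported in $\operatorname{int}R$. Multiply this Hamiltonian by a cut-off function on $R'$ equal to $1$ near $\lambda R'$. The resulting map exchanges $\lambda q$ and $\lambda q'$ and is supported in the interior of $q\cup q'$. Hence all permutations within a single cube can be realized.

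Now enlarge the $Q_i$ slightly to disjoint cubes $Q_i^+$, whose faces are dyadic with respect to $Q_i$. Choose dyadic points $x_i\in\operatorname{int}Q_i^+\setminus Q_i$. The manifold $P\setminus\bigcup Q_i$ is connected. Its compactly supported Hamiltonian diffeomorphisms therefore act transitively on pairs of germs of Darboux charts at distinct points. So for each $i<N$ one of them, $\theta_i$, exchanges neighbourhoods of $x_i$ and $x_{i+1}$ and is given there by translations in the coordinates.

For $j$ large, independently of $\lambda$, the map $\theta_i$ exchanges two cubes $\hat q\subset Q_i^+$ and $\hat q'\subset Q_{i+1}^+$ of the extended lattices of generation $j$. Let $q\subset Q_i$ and $q'\subset Q_{i+1}$ be subcubes. By the previous paragraph, applied to the extended lattices, some $\tau$ realizes the product of transpositions $(q\ \hat q)(q'\ \hat q')$. Then $\tau\theta_i\tau^{-1}$ realizes $(q\ q')$ on the subcubes of $\bigcup Q_i$. These transpositions, together with the permutations within each cube, generate the symmetric group.

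\medskip
(2) Fill $\bigcup Q_i$, up to a small volume, by disjoint small round balls in $\mathbb C^d$. Let $H_0$ be supported in these balls and radial in each of them, with time one map $\kappa_0$ equal to $z\mapsto e^{2\pi\sqrt{-1}/N}z$ on slightly smaller balls. It can be taken of the order of the squared radii, so that $\|H_0\|\le\zeta$.

Let $E_i$ be the union of the sectors $2\pi(i-1)/N<\arg z_1<2\pi i/N$ of the smaller balls. These sets are disjoint and Jordan measurable, and $\kappa_0(E_i)=E_{i+1}$. Their common volume is slightly less than $\vol Q_i$.

For a high generation, the subcubes contained in $E_i$ almost fill it, and there are fewer of them than there are subcubes of $Q_i$. By (1), with $\lambda$ close to $1$, there is $\psi$ such that the symmetric difference of $\psi(E_i)$ and $Q_i$ has volume at most $\zeta/2$ for every $i$. The function $H=H_0\circ\psi^{-1}$ has time one map $\psi\kappa_0\psi^{-1}$, and has the required properties. \qed

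\section{Appendix: Proof of lemma \ref{negl}}\label{appB}

(1) Let $u_j$ be continuous functions, each equal to $1$ near $Z$, decreasing to $1_Z$. The continuous functions $A_Tu_j$ decrease pointwise to $0$, hence uniformly by Dini's theorem. Take for $Z'$ the interior of $\{u_j=1\}$ with $j$ large.

\medskip
(2) A countable intersection of residual sets is residual, so it is enough to treat a hypersurface $\{g=0\}$, $dg\ne0$, in one chart. Consider the equations
$$X_Fg=X_F^2g=\dots=X_F^{2n}g=0$$
on the $2n$-jet of $F$ at a point of the hypersurface. The $j$-th equation involves derivatives of $F$ of order at most $j$. Those of order $j$ enter only through the term $-D^jF(X_g,X_F,\dots,X_F)$. Where $dF\ne0$, this is a non-zero linear form in $D^jF$, so the $2n$ equations are independent. The condition $dF=0$ also has codimension $2n$.

The hypersurface has dimension $2n-1$. By Thom's transversality theorem, a residual set of functions $F$ avoids both conditions along it. For such $F$, the zeros of $g$ along any orbit have finite order and are therefore isolated. Finally, multiplying the perturbation by a cut-off function equal to $1$ near the given compact set keeps $F$ in $\cH$. \qed

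\end{document}
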